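\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bR}{\mathbb{R}}

\title{A Short Proof of Consistent Parameter Estimation\\ for LASSO and Approximate Message Passing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vector $\beta_o\in\bR^p$ is to be estimated from $y=X\beta_o+w$, where $X$ is an $n\times p$ Gaussian matrix and $n/p$ tends to a constant. Mousavi, Maleki and Baraniuk proved that the thresholds of approximate message passing (AMP) can be tuned consistently by minimizing a smoothed Stein risk estimate at each iteration. They also proved that the tuned algorithm reaches the error of the best LASSO estimate, that the limiting size of the LASSO's active set decreases in the regularization parameter, and that its limiting error is quasi-convex.

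We give short proofs of all these results, starting from the same state evolution theorems. Consistency follows from a deterministic comparison of two runs of AMP, with no covering argument. The proof gives almost sure convergence, needs no bound on the thresholds, and shows that the smoothing can be dropped, as those authors expected. The results on the LASSO are obtained by substituting Stein's formula into the fixed point equation, after which the required signs can be read off directly.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Suppose that an unknown vector $\beta_o\in\bR^p$ is observed through $y=X\beta_o+w$, where $X\in\bR^{n\times p}$ is known and $w$ is noise. Two standard estimators are the LASSO \cite{Tib},
\[
\hat\beta^\lambda=\arg\min_\beta\ \tfrac12\|y-X\beta\|_2^2+\lambda\|\beta\|_1,
\]
and approximate message passing \cite{DMM}, which starts from $\beta^1=0$, $z^1=y$ and computes
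\begin{equation}\label{eq:amp}
u^t=\beta^t+X^*z^t,\qquad
\beta^{t+1}=\eta(u^t;\tau_t),\qquad
z^{t+1}=y-X\beta^{t+1}+\frac{\|\beta^{t+1}\|_0}{n}\,z^t .
\end{equation}
Here $\eta(u;\tau)=\operatorname{sign}(u)(|u|-\tau)_+$ acts on each coordinate. The best values of $\lambda$ and of $\tau_1,\tau_2,\dots$ depend on $\beta_o$, so they have to be learned from the data.

The main theorem of Mousavi, Maleki and Baraniuk \cite[Theorem 3.9]{MMB} states that the best thresholds can be learned one at a time, by minimizing a smoothed version of Stein's unbiased risk estimate (SURE).\footnote{Theorem numbers in \cite{MMB}, and our comments on its proofs, refer to the arXiv version of November 2015.} It comes with three theorems on the solution paths of the two estimators and a proposition that connects them. Our aim is to prove these five results as directly as possible. We use the same two theorems on fixed, nonrandom parameters that \cite{MMB} starts from, and none of the lemmas of \cite{MMB}.

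\subsection{Related work on parameter tuning}

The work closest to this paper falls into three groups.
\begin{itemize}
\item[(i)] \emph{The original proofs.} The only proofs of these results that we know are in \cite{MMB} and its precursors \cite{MMBpath,MMBparam}. There, consistency rests on a uniform law of large numbers, proved with Lipschitz envelopes and a finite cover. This step is the reason for the smoothing. The path theorems rest on a long expansion of derivatives in Gaussian integrals. We keep three ideas from \cite{MMB}: the parametrization of the LASSO path by the ratio of threshold to noise level, an integral formula for the derivative of the scalar risk, and the deduction of greedy optimality from monotonicity of the optimal risk. We replace the uniform law and the expansion.

\item[(ii)] \emph{Adaptive thresholds and adaptive AMP.} Choosing a soft threshold by SURE \cite{Stein} is due to Donoho and Johnstone \cite{DJ}, and \eqref{eq:stein} below is the expectation of their criterion. Kamilov, Rangan, Fletcher and Unser \cite{KRFU} analyze adaptive AMP with smooth denoisers by comparing it inductively with a nonadaptive run. A similar comparison appears in \cite{MV}. We borrow this device. We add the observation that the jumps of the soft thresholding derivative are harmless, both in SURE and in \eqref{eq:amp}, because the limiting distribution of $u^t$ has no atoms.

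\item[(iii)] \emph{Exact asymptotics.} The limit theorems of Section~\ref{sec:frame} were predicted in \cite{DMM,DMMnoise} and established by Bayati and Montanari \cite{BM11,BM12}. Miolane and Montanari \cite{MM} later used Gaussian comparison inequalities to control the LASSO uniformly in $\lambda$, and so justified several unsmoothed rules for choosing $\lambda$. Their results are quantitative, but concern the LASSO solution and not the thresholds of AMP.
\end{itemize}

\section{Asymptotic framework}\label{sec:frame}

\subsection{Notation}

We write $X^*$ for the transpose, $\|X\|$ for the operator norm, $\|\beta\|_0$ for the number of nonzero coordinates, $\bI$ for an indicator, and $\phi$ for the standard normal density.

For $u\in\bR^p$ and a random variable $U$, let $\mathcal W(u,U)$ be the Wasserstein-2 distance between the empirical distribution of the coordinates of $u$ and the law of $U$. Along a sequence of vectors we write $u\Rightarrow U$ if $\mathcal W(u,U)\to0$. This means weak convergence together with convergence of second moments. Replacing $u$ by $u'$ changes $\mathcal W(u,U)$ by at most $\|u-u'\|_2/\sqrt p$.

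\begin{definition}\label{def:conv}
In a \emph{converging sequence} of problems, $p\to\infty$ and $n/p\to\delta\in(0,1)$; the signals are deterministic and satisfy $\beta_o\Rightarrow B$, where $\bE B^2<\infty$; and the entries $X_{ij}\sim N(0,1/n)$ and $w_i\sim N(0,\sigma_w^2)$ are independent.
\end{definition}

All our results concern such a sequence. We put $\sigma_1^2\triangleq\sigma_w^2+\bE B^2/\delta$ and exclude the trivial case $\sigma_1=0$. Let $W\sim N(0,1)$ be independent of $B$. For $\sigma>0$ and $\tau\in[0,\infty]$, with $\eta(\cdot\,;\infty)=0$, define
\[
R(\sigma,\tau)\triangleq\bE\big(\eta(U;\tau)-B\big)^2,\qquad U=B+\sigma W .
\]
The error equals $\sigma W-\kappa(U)$, where $\kappa(u)=u-\eta(u;\tau)$ clips $u$ to $[-\tau,\tau]$. Gaussian integration by parts gives $\bE[\sigma W\kappa(U)]=\sigma^2\bP(|U|\le\tau)$. Expanding the square yields \emph{Stein's formula}
\begin{equation}\label{eq:stein}
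R(\sigma,\tau)=\bE\min(U^2,\tau^2)+\sigma^2\big(2\,\bP(|U|>\tau)-1\big).
\end{equation}
The function $R$ is continuous on $(0,\infty)\times[0,\infty]$, and $R(\sigma,\infty)=\bE B^2$.

\subsection{LASSO in the asymptotic framework}

\begin{theorem}[\cite{BM12,MM}]\label{thm:lasso}
For each $\lambda>0$ there is exactly one pair $(\sigma,\tau)\in(0,\infty)^2$ with
\begin{align}
\sigma^2&=\sigma_w^2+R(\sigma,\tau)/\delta,\label{eq:fp}\\
\lambda&=\tau\big(1-\bP(|B+\sigma W|>\tau)/\delta\big).\label{eq:cal}
\end{align}
For this pair, in probability,
\[
\frac1p\|\hat\beta^\lambda-\beta_o\|_2^2\to M(\lambda)\triangleq\delta(\sigma^2-\sigma_w^2),
\qquad
\frac1p\|\hat\beta^\lambda\|_0\to A(\lambda)\triangleq\bP(|B+\sigma W|>\tau).
\]
\end{theorem}

Uniqueness and the first limit are Corollaries 1.7 and 1.6 of \cite{BM12}; for the second limit see \cite{MM}. We call the set of these pairs the \emph{path}. In \cite{BM12} it is assumed that $\sigma_w>0$ and $\bP(B\ne0)>0$, whereas \cite{MMB} takes the theorem as its starting point in the boundary cases too. We use only its conclusion, so our proofs cover those cases on the same footing.

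\subsection{AMP in the asymptotic framework}

Whenever we discuss AMP we assume, as in \cite{MMB}, that $\bP(B\neq0)>0$, since otherwise no finite threshold is optimal. The value $\sigma_w=0$ is allowed.

\begin{theorem}[{\cite[Theorem 1 and Lemma 1]{BM11}}]\label{thm:se}
Fix nonrandom thresholds $\tau_t\in[0,\infty)$ and, starting from $\sigma_1$, set
\begin{equation}\label{eq:se}
\sigma_{t+1}^2=\sigma_w^2+R(\sigma_t,\tau_t)/\delta .
\end{equation}
Then almost surely, for every $t$,
\[
u^t\Rightarrow B+\sigma_tW,\qquad
\frac1n\|z^t\|_2^2\to\sigma_t^2,\qquad
\frac1p\|\beta^{t+1}-\beta_o\|_2^2\to R(\sigma_t,\tau_t).
\]
\end{theorem}

We also use the bound $\bP(\|X\|>1+\sqrt{p/n}+x)\le e^{-nx^2/2}$, valid for $x>0$ \cite[Theorem II.13]{DS}. By the Borel--Cantelli lemma, almost surely $\|X\|\le C\triangleq2+\delta^{-1/2}$ for all large $p$.

\section{Main contributions}

\subsection{LASSO's solution path}

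The first two statements are Theorems 3.1 and 3.3 of \cite{MMB}.

\begin{theorem}\label{thm:active}
The function $A$ is continuously differentiable, and $A'(\lambda)<0$ and $A(\lambda)<\delta$ for every $\lambda>0$.
\end{theorem}

\begin{theorem}\label{thm:mse}
The function $M$ is continuously differentiable and quasi-convex. More precisely, if $B=0$ almost surely, then $M'<0$. Otherwise there is $\lambda^*\in[0,\infty)$ such that $M'(\lambda)$ has the sign of $\lambda-\lambda^*$ for all $\lambda>0$, and $\lambda^*>0$ whenever $\sigma_w>0$.
\end{theorem}

Thus, for a nonzero signal, $M$ has a unique finite minimizer, and is bowl-shaped in the terminology of \cite{MMB}. The proof shows that this minimizer is the endpoint $\lambda^*=0$ only in the noiseless case of exact recovery, where $M(0+)=0$. The two theorems are proved in Sections~\ref{sec:active} and~\ref{sec:mse}.

\subsection{Solution path and optimal tuning of AMP}

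\subsubsection{Solution path of AMP}

Lemma~\ref{lem:bowl} below shows that $R(\sigma,\cdot)$ has a unique minimizer $\theta(\sigma)$. The \emph{greedy} thresholds are defined by
\[
\sigma_1^*=\sigma_1,\qquad \tau_t^*=\theta(\sigma_t^*),\qquad
(\sigma_{t+1}^*)^2=\sigma_w^2+R(\sigma_t^*,\tau_t^*)/\delta .
\]
We denote the iterates of \eqref{eq:amp} with these thresholds by $u_*^t,\beta_*^t,z_*^t$ and call them the \emph{oracle run}.

\begin{theorem}\label{thm:greedy}
For every $T\ge2$, the value $\sigma_T$ given by \eqref{eq:se} is minimized over $(\tau_1,\dots,\tau_{T-1})\in[0,\infty)^{T-1}$ at $(\tau_1^*,\dots,\tau_{T-1}^*)$ and nowhere else.
\end{theorem}

Hence the $\tau_t^*$ are the asymptotically optimal thresholds of \cite{MMB}, and thresholds that are optimal for one iteration are optimal for all earlier ones. This is \cite[Theorem 3.7]{MMB}. The proof is in Section~\ref{sec:greedy}.

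\subsubsection{SURE and optimal tuning of AMP}

For a bandwidth $h\ge0$ and $Z\sim N(0,1)$, put
\[
\eta_h(u;\tau)\triangleq\bE\,\eta(u+hZ;\tau),\qquad \eta_h'(u;\tau)\triangleq\bP(|u+hZ|>\tau).
\]
For $h>0$ these are the Gaussian smoothing of $\eta$ and its derivative in $u$. The risk estimate of \cite{MMB}, for data $u\in\bR^p$ and variance $v\ge0$, is
\begin{equation}\label{eq:sure}
\hat R_h(\tau;u,v)\triangleq\frac1p\|\eta_h(u;\tau)-u\|_2^2+v\Big(\frac2p\sum_{i=1}^p\eta_h'(u_i;\tau)-1\Big).
\end{equation}
Let $\mathcal T_t$ be any closed subset of $[0,\infty]$ that contains $\tau_t^*$, for instance $[0,\infty]$ itself. The \emph{tuned run} is the iteration \eqref{eq:amp} with thresholds
\[
\hat\tau_t\in\arg\min_{\tau\in\mathcal T_t}\hat R_h(\tau;u^t,v_t).
\]
The minimum is attained because $\hat R_h$ is lower semicontinuous on the compact space $[0,\infty]$. Ties may be broken in any way. For $v_t$ we allow the observable quantity $\|z^t\|_2^2/n$, or the value $\sigma_t^2$ that \eqref{eq:se} assigns to $\hat\tau_1,\dots,\hat\tau_{t-1}$, or $(\sigma_t^*)^2$. Here is the main theorem.

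\begin{theorem}\label{thm:main}
For every $t$ and $\epsilon>0$ there is a nonrandom $h_0>0$ with the following property. Almost surely, for all large $p$ and simultaneously for all $h\in[0,h_0]$, the tuned run satisfies
\begin{equation}\label{eq:main}
|\hat\tau_t-\tau_t^*|+\frac1{\sqrt p}\|\beta^{t+1}-\beta_*^{t+1}\|_2\le\epsilon .
\end{equation}
In particular, if $h=0$, or if $h\to0$ at any rate as $p\to\infty$, then $\hat\tau_t\to\tau_t^*$ almost surely.
\end{theorem}

The proof is in Section~\ref{sec:main}. It does not use the results on the LASSO.

\begin{remark}
Theorem 3.9 of \cite{MMB} asserts that $\lim_{h\to0}\lim_{p\to\infty}\hat\tau_t=\tau_t^*$ in probability when the sets $\mathcal T_t$ are bounded. As its proof specifies, this means that for each $\epsilon>0$ and each sufficiently small $h>0$ we have $\bP(|\hat\tau_t-\tau_t^*|>\epsilon)\to0$. Theorem~\ref{thm:main} contains that statement. The case $h=0$ is left open in \cite[Section 5.2.1]{MMB}.
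\end{remark}

\subsection{Connection to optimal tuning of $\lambda$ in LASSO}

\begin{proposition}\label{prop:conn}
For the oracle run, and also for the tuned run with $h=0$, almost surely
\[
\lim_{t\to\infty}\lim_{p\to\infty}\frac1p\|\beta^t-\beta_o\|_2^2=\inf_{\lambda>0}M(\lambda).
\]
If $\lambda^*>0$, then this tuned run also satisfies, almost surely,
\[
\lim_{t\to\infty}\lim_{p\to\infty}\hat\tau_t\Big(1-\frac{\|\beta^{t+1}\|_0}{n}\Big)=\lambda^*.
\]
\end{proposition}

The statement about the oracle run is \cite[Proposition 3.11]{MMB}. We include the second statement because the journal version of \cite{MMB} also provides a consistent estimate of $\lambda^*$. See Section~\ref{sec:conn} for the proof.

\section{Proofs of the main results}

\subsection{Background: the risk of soft thresholding}

Throughout, $\chi=\tau/\sigma$, $\mu=B/\sigma$ and $Y=\mu+W$. Then $R(\sigma,\tau)=\sigma^2\bE\xi^2$, where
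\begin{equation}\label{eq:xi}
\xi\triangleq\eta(Y;\chi)-\mu=
\begin{cases}
W-\chi, & Y>\chi,\\
-\mu, & |Y|\le\chi,\\
W+\chi, & Y<-\chi .
\end{cases}
\end{equation}
We differentiate under the expectation in $\sigma$ and $\chi$ without further comment. This is justified by dominated convergence: the integrands $\xi^2$ and $\min(Y^2,\chi^2)$, and the conditional probability $\bP(|Y|>\chi\mid B)$, are locally Lipschitz in $(\sigma,\chi)$ with constants $O(1+B^2+W^2)$, and they are smooth off the null event $|Y|=\chi$. For the same reason the derivatives are continuous.

\begin{lemma}\label{lem:bowl}
Let $\sigma>0$. If $\bP(B\ne0)>0$, there is $\theta(\sigma)\in(0,\infty)$ such that $\partial_\tau R(\sigma,\tau)$ has the sign of $\tau-\theta(\sigma)$. In particular, $\theta(\sigma)$ is the only minimizer of $R(\sigma,\cdot)$ on $[0,\infty]$. If $B=0$ almost surely, then $\partial_\tau R<0$.
\end{lemma}

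\begin{proof}
Both $\chi-W$ and $\chi+W$ have density $e^{-\chi^2/2}e^{\chi x}\phi(x)$. With $g(x)=\bP(\mu>x)+\bP(-\mu>x)$, \eqref{eq:xi} therefore gives
\begin{align*}
\tfrac12\,\partial_\chi\bE\xi^2
&=\bE\big[(\chi-W)\,\bI(\chi-W<\mu)\big]+\bE\big[(\chi+W)\,\bI(\chi+W<-\mu)\big]\\
&=e^{-\chi^2/2}\int_{\bR}xe^{\chi x}g(x)\phi(x)\,dx .
\end{align*}
The integral is strictly increasing in $\chi$, because $xe^{\chi x}$ is so for every $x\neq0$. It is negative at $\chi=0$, because $g$ is nonincreasing and not constant. For $x>0$ we have $g(x)=\bP(|\mu|>x)$. If $\bP(B\ne0)>0$, the integral thus tends to $+\infty$ by monotone convergence, and it has exactly one zero. If $B=0$, only $x<0$ contributes, and the integral stays negative.
\end{proof}

When $\bP(B\ne0)>0$, define
\[
\Psi(\sigma)\triangleq\sigma_w^2+\frac1\delta\min_\tau R(\sigma,\tau).
\]

\begin{lemma}\label{lem:psi}
The function $\Psi$ is continuous and strictly increasing. There is $\sigma_\infty\in[\sigma_w,\sigma_1)$ such that $\sigma^2-\Psi(\sigma)$ has the sign of $\sigma-\sigma_\infty$ for all $\sigma>0$.
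\end{lemma}

\begin{proof}
Fix $\chi>0$. In the first and third cases of \eqref{eq:xi} the error $\sigma\xi$ is proportional to $\sigma$, and in the second it equals $-B$. Hence
\[
\sigma\frac{d}{d\sigma}R(\sigma,\chi\sigma)=2\sigma^2\,\bE\big[\xi^2\,\bI(|Y|>\chi)\big],
\]
which lies strictly between $0$ and $2R(\sigma,\chi\sigma)$. So $R(\sigma,\chi\sigma)$ strictly increases in $\sigma$, while $R(\sigma,\chi\sigma)/\sigma^2$ strictly decreases. Both properties pass to the minimum over $\chi>0$, since it is attained. Thus $\Psi(\sigma)$ strictly increases and $\Psi(\sigma)/\sigma^2$ strictly decreases, which also rules out jumps. Take $\sigma_\infty=\inf\{\sigma>0:\Psi(\sigma)/\sigma^2\le1\}$. The bounds on $\sigma_\infty$ follow from $\sigma_w^2<\Psi(\sigma)<\sigma_w^2+R(\sigma,\infty)/\delta=\sigma_1^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:active}}\label{sec:active}

Substitute Stein's formula \eqref{eq:stein} into \eqref{eq:fp} and multiply by $\delta/\sigma^2$. The equation becomes
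\begin{equation}\label{eq:balance}
H+2D=1+\delta,\qquad\text{where}\quad
H\triangleq\frac{\delta\sigma_w^2}{\sigma^2}+\bE\min(Y^2,\chi^2),\quad
D\triangleq\bP(|Y|>\chi).
\end{equation}
This form explains the theorem. Let $\chi$ grow. If $\sigma$ also grows, then $D$ falls by its definition. If $\sigma$ falls, then $H$ grows, and $D$ falls by \eqref{eq:balance}.

To turn this into a statement about derivatives, regard $D$ and $H$ as functions of $(\sigma,\chi)$ and put
\begin{align*}
a&\triangleq-\chi\,\partial_\chi D=\chi\,\bE\big[\phi(\chi-\mu)+\phi(\chi+\mu)\big], &
c&\triangleq\tfrac12\chi\,\partial_\chi H=\chi^2D,\\
b&\triangleq-\sigma\,\partial_\sigma D=\bE\big[\mu\big(\phi(\chi-\mu)-\phi(\chi+\mu)\big)\big], &
q&\triangleq-\tfrac12\sigma\,\partial_\sigma H=\frac{\delta\sigma_w^2}{\sigma^2}+\bE\big[\mu Y\,\bI(|Y|\le\chi)\big].
\end{align*}
Clearly $a,c>0$. For $x>0$ and $\mu\ne0$ we have $\mu(\phi(x-\mu)-\phi(x+\mu))>0$. This gives $b\ge0$. It also gives $q>0$, because $\sigma_1>0$ and the expectation in $q$ equals $\bE\int_0^\chi x\mu(\phi(x-\mu)-\phi(x+\mu))\,dx$. One integration by parts shows that
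\[
H-c-q=\bE\int_{-\chi}^{\chi}x\,(x-\mu)\phi(x-\mu)\,dx=1-D-a .
\]
Consequently, at every solution of \eqref{eq:balance},
\begin{equation}\label{eq:key}
\delta-D=q+c-a .
\end{equation}

Now take a point of the path. There $D=A(\lambda)$, and $D<\delta$ by \eqref{eq:cal}. Since $b+q>0$, the implicit function theorem solves \eqref{eq:balance} near this point for $\sigma$ as a $C^1$ function of $\chi$. Let a dot denote $\chi\,d/d\chi$ along this curve. Differentiating \eqref{eq:balance} gives
\begin{equation}\label{eq:sigmadot}
\frac{\dot\sigma}{\sigma}=\frac{c-a}{b+q}.
\end{equation}
Using $\tau=\chi\sigma$ and \eqref{eq:key}, we obtain
\[
\dot D=-a-b\,\frac{\dot\sigma}{\sigma}=-\frac{aq+bc}{b+q}<0,
\qquad
\frac{\dot\tau}{\tau}=1+\frac{\dot\sigma}{\sigma}=\frac{b+\delta-D}{b+q}>0 .
\]
Both factors of $\lambda=\tau(1-D/\delta)$ are positive and have positive derivatives, so $\dot\lambda>0$. The curve can therefore be parametrized locally by $\lambda$, and by the uniqueness in Theorem~\ref{thm:lasso} it is the path. Thus $A$ and $M$ are $C^1$, and $A'=\dot D/\dot\lambda<0$. \qed

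\subsection{Proof of Theorem \ref{thm:mse}}\label{sec:mse}

By \eqref{eq:sigmadot} and $\dot\lambda>0$, the derivative $M'$ has the sign of
\begin{equation}\label{eq:ca}
c-a=\tfrac12\chi\,\partial_\chi(H+2D)=\frac{\tau}{2\sigma^2}\,\partial_\tau R(\sigma,\tau),
\end{equation}
where the last equality comes from \eqref{eq:stein}. If $B=0$, Lemma~\ref{lem:bowl} gives $M'<0$. Assume from now on that $\bP(B\ne0)>0$, so that $M'$ has the sign of $\tau-\theta(\sigma)$. We make two observations.

\medskip
(i) \emph{$M$ has at most one critical point, and such a point is a global minimum.} On the path, \eqref{eq:fp} gives $\sigma^2\ge\Psi(\sigma)$, with equality exactly when $\tau=\theta(\sigma)$. By Lemma~\ref{lem:psi}, $\sigma\ge\sigma_\infty$, with equality exactly when $M'=0$. A critical point thus has $(\sigma,\tau)=(\sigma_\infty,\theta(\sigma_\infty))$, and this pair determines $\lambda$ through \eqref{eq:cal}.

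\medskip
(ii) \emph{Every positive $\sigma\in[\sigma_\infty,\sigma_1)$ occurs on the path, at a point where $M'\ge0$.} As $\tau$ runs from $\theta(\sigma)$ to $\infty$, the right side of \eqref{eq:fp} moves continuously from $\Psi(\sigma)\le\sigma^2$ to $\sigma_1^2>\sigma^2$. So \eqref{eq:fp} holds for some finite $\tau\ge\theta(\sigma)$. There $c\ge a$ by \eqref{eq:ca}, and hence $\delta-D\ge q>0$ by \eqref{eq:key}. The value of $\lambda$ defined by \eqref{eq:cal} is therefore positive.

\medskip
Suppose that $\sigma_\infty>0$, as is the case when $\sigma_w>0$. Then (i) and (ii) provide exactly one critical point $\lambda^*>0$. On each side of this global minimum $M'$ is continuous and nonzero, so it has the sign of $\lambda-\lambda^*$. If $\sigma_\infty=0$, then $M'$ never vanishes by (i), so it is positive everywhere by (ii), and we take $\lambda^*=0$. In both cases (i) and (ii) also give
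\begin{equation}\label{eq:inf}
\inf_{\lambda>0}M(\lambda)=\delta(\sigma_\infty^2-\sigma_w^2).
\end{equation}
This completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:greedy}}\label{sec:greedy}

Take any thresholds, and suppose that $\sigma_t\ge\sigma_t^*$, as holds for $t=1$. Then
\[
\sigma_{t+1}^2\ \ge\ \Psi(\sigma_t)\ \ge\ \Psi(\sigma_t^*)=(\sigma_{t+1}^*)^2 .
\]
By Lemma~\ref{lem:bowl} the first inequality is strict unless $\tau_t=\theta(\sigma_t)$. By Lemma~\ref{lem:psi} the second is strict unless $\sigma_t=\sigma_t^*$. Induction gives $\sigma_T\ge\sigma_T^*$, with equality exactly when $\tau_t=\tau_t^*$ for all $t<T$. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsubsection{Roadmap of the proof}

The proof has two steps, and both are deterministic.
\begin{enumerate}
\item SURE selects the correct threshold for any sequence of vectors with the correct limiting empirical distribution. How the vectors were produced does not matter.
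\item By induction, the tuned run stays close to the oracle run, and so it has the correct empirical distribution at the next iteration.
\end{enumerate}
Theorem~\ref{thm:se} is applied only to the oracle run, whose thresholds are nonrandom.

\subsubsection{Tuning a single threshold}

\begin{lemma}\label{lem:one}
Consider deterministic sequences with $u\Rightarrow U=B+\sigma W$, $v\to\sigma^2>0$ and $0\le h\to0$. If $\tau\to\bar\tau$ in $[0,\infty]$, then
\begin{equation}\label{eq:one}
\frac1p\sum_{i=1}^p\eta_h'(u_i;\tau)\to\bP(|U|>\bar\tau)
\qquad\text{and}\qquad
\hat R_h(\tau;u,v)\to R(\sigma,\bar\tau).
\end{equation}
Moreover, if $\hat\tau$ minimizes $\hat R_h(\cdot\,;u,v)$ over a set containing $\theta(\sigma)$, then $\hat\tau\to\theta(\sigma)$.
\end{lemma}

\begin{proof}
Let $V$ be a uniformly chosen coordinate of $u$, independent of $Z$. The average in \eqref{eq:one} equals $\bP(|V+hZ|>\tau)$. Since $V+hZ\to U$ in law and $|U|$ has no atoms, it tends to $\bP(|U|>\bar\tau)$.

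Next, $|\eta_h-\eta|\le h$ because $\eta$ is $1$-Lipschitz. So the square root of the first term of \eqref{eq:sure} is within $h$ of $(\bE\min(V^2,\tau^2))^{1/2}$. The variables $\min(V^2,\tau^2)$ converge in law to $\min(U^2,\bar\tau^2)$. They are bounded by the variables $V^2$, which are uniformly integrable since $u\Rightarrow U$. Hence their means converge, and Stein's formula \eqref{eq:stein} gives the second limit in \eqref{eq:one}.

Finally, let $\bar\tau\in[0,\infty]$ be the limit of a subsequence of $\hat\tau$. Passing to the limit in $\hat R_h(\hat\tau;u,v)\le\hat R_h(\theta(\sigma);u,v)$ gives $R(\sigma,\bar\tau)\le R(\sigma,\theta(\sigma))$. So $\bar\tau=\theta(\sigma)$ by Lemma~\ref{lem:bowl}. As $[0,\infty]$ is compact, $\hat\tau\to\theta(\sigma)$.
\end{proof}

\subsubsection{Consistency of the parameter tuning}

Fix $t$. To an instance $(X,y)$ attach the number
\[
\Delta\triangleq\Big|\frac np-\delta\Big|+\sum_{s\le t}\Big(\mathcal W(u_*^s,B+\sigma_s^*W)+\Big|\frac1n\|z_*^s\|_2^2-(\sigma_s^*)^2\Big|\Big),
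\]
which measures how far its oracle run is from state evolution. We claim that the left side of \eqref{eq:main} tends to zero along every deterministic sequence of instances, bandwidths and choices of minimizers for which $\|X\|\le C$, $\Delta\to0$ and $h\to0$.

The claim implies the theorem. Indeed, there must be $h_0>0$ such that $\|X\|\le C$, $\Delta\le h_0$ and $h\le h_0$ together imply \eqref{eq:main}; otherwise counterexamples for $h_0=1,\frac12,\frac13,\dots$ would contradict the claim. By Theorem~\ref{thm:se} and the bound following it, the first two conditions hold almost surely for all large $p$.

To prove the claim, write $x\approx x'$ when $\|x-x'\|_2=o(\sqrt p)$. Suppose that for some $s\le t$,
\begin{equation}\label{eq:ind}
\beta^s\approx\beta_*^s,\qquad z^s\approx z_*^s,\qquad \hat\tau_r\to\tau_r^*\ \text{ for all } r<s .
\end{equation}
This holds for $s=1$, since the two runs start at the same point. We deduce \eqref{eq:ind} for $s+1$.

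\emph{The threshold.} Since $\|X\|\le C$, we have $u^s\approx u_*^s$, and therefore $u^s\Rightarrow B+\sigma_s^*W$. Each permitted choice of $v_s$ tends to $(\sigma_s^*)^2$, by \eqref{eq:ind} and the continuity of $R$. Lemma~\ref{lem:one} gives $\hat\tau_s\to\theta(\sigma_s^*)=\tau_s^*$.

\emph{The estimate.} The inequality $|\eta(u;\tau)-\eta(u';\tau')|\le|u-u'|+|\tau-\tau'|$ now gives $\beta^{s+1}\approx\beta_*^{s+1}$.

\emph{The residual.} Put $\omega=\|\beta^{s+1}\|_0/n$ and $\omega_*=\|\beta_*^{s+1}\|_0/n$. Apply the first limit in \eqref{eq:one}, with bandwidth zero, to $(u^s,\hat\tau_s)$ and to $(u_*^s,\tau_s^*)$. It shows that
\begin{equation}\label{eq:omega}
\lim\omega=\lim\omega_*=\bP(|B+\sigma_s^*W|>\tau_s^*)/\delta .
\end{equation}
Since $\|z_*^s\|_2=O(\sqrt p)$, each term on the right of
\[
z^{s+1}-z_*^{s+1}=-X(\beta^{s+1}-\beta_*^{s+1})+\omega\,(z^s-z_*^s)+(\omega-\omega_*)\,z_*^s
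\]
has norm $o(\sqrt p)$.

By induction \eqref{eq:ind} holds for $s=t+1$, which proves the claim. \qed

\begin{remark}
The induction in \cite{MMB} differentiates the risk estimate with respect to the earlier thresholds. That step is delicate, because $\omega$ is a step function of the threshold. The comparison above needs only \eqref{eq:omega}.
\end{remark}

\subsection{Proof of Proposition \ref{prop:conn}}\label{sec:conn}

By Lemma~\ref{lem:psi}, $\sigma_\infty^2<\Psi(\sigma)<\sigma^2$ whenever $\sigma>\sigma_\infty$. Since $\sigma_1>\sigma_\infty$, the sequence $\sigma_t^*$ decreases to a limit that is at least $\sigma_\infty$. This limit is either zero or a solution of $\sigma^2=\Psi(\sigma)$, so it equals $\sigma_\infty$. Theorem~\ref{thm:se} and \eqref{eq:inf} give
\[
\lim_{p\to\infty}\frac1p\|\beta_*^t-\beta_o\|_2^2=\delta\big((\sigma_t^*)^2-\sigma_w^2\big)\ \longrightarrow\ \inf_{\lambda>0}M(\lambda)
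\qquad(t\to\infty).
\]
Theorem~\ref{thm:main} transfers this limit to the tuned run.

For the second statement, Theorem~\ref{thm:main} and \eqref{eq:omega} show that the inner limit is the right side of \eqref{eq:cal} at $(\sigma_t^*,\theta(\sigma_t^*))$. The function $\theta$ is continuous, because $\partial_\tau R$ is continuous and has the sign of $\tau-\theta(\sigma)$. If $\lambda^*>0$, then $\sigma_\infty>0$, and these pairs converge to $(\sigma_\infty,\theta(\sigma_\infty))$. By Section~\ref{sec:mse}, this is the point of the path that belongs to $\lambda^*$. \qed

\section{Conclusions}

Stein's formula writes the risk of soft thresholding in terms of a truncated second moment and a tail probability. Both are continuous under convergence to a distribution without atoms. Together with a comparison to the oracle run, this makes SURE tuning of AMP almost surely consistent, with or without smoothing. Both are also monotone in the normalized threshold and in the signal strength. Together with the unimodality of the scalar risk, this determines the shape of the LASSO's solution path. Like the results of \cite{MMB}, ours let $p$ grow before the number of iterations does, and they give no rate of convergence in $p$.

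\end{document}
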